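\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\be}{\mathfrak b}
\newcommand{\ah}{\mathfrak a}
\newcommand{\ce}{\mathfrak c}
\newcommand{\me}{\mathfrak m}
\newcommand{\kk}{\Bbbk}
\newcommand{\gS}{\mathcal S}
\newcommand{\cz}{\mathcal Z}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ggs}{{\sf g.g.s.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

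\begin{document}

\title{Horospherical contractions of $\g$ and gradients of basic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h$ be a solvable horospherical subalgebra of a reductive Lie algebra $\g$.
Panyushev and Yakimova proved that the symmetric invariants of
$\h\ltimes(\g/\h)^{\sf ab}$ form a polynomial ring if $\h$ admits a good generating
system. We give a short proof, in which an invariant is expanded in the gradients of the
basic invariants of $\g$ along an affine space of regular elements. The same expansion
shows that the Poisson-commutative subalgebra of $\gS(\g)$ attached to a horospherical
splitting is always a polynomial ring, with no assumption on generating systems.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
We work over an algebraically closed field $\kk$ of characteristic zero, and consider only
algebraic Lie algebras and subalgebras. Let $\g$ be the Lie algebra of a connected reductive
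group $G$ of rank $\ell$. Fix a triangular decomposition $\g=\ut\oplus\te\oplus\ut_-$ and a
{\it Hilbert basis} $F_1,\dots,F_\ell$ of $\gS(\g)^\g$, that is, a system of algebraically
independent homogeneous generators. Put $d_j=\deg F_j$.

A decomposition $\te=\te_1\oplus\te_0$ gives a {\it horospherical splitting}
\[
  \g=\h_+\oplus\h_-,\qquad \h_+=\te_1\oplus\ut,\quad \h_-=\te_0\oplus\ut_- ,
\]
and a {\it horospherical contraction} $\q=\h_+\ltimes\h_-^{\sf ab}$, in which
$\h_-\simeq\g/\h_+$ is an abelian ideal. A homogeneous $F\in\gS^d(\g)$ is a sum of components
$F_{i,d-i}\in\gS^i(\h_+)\otimes\gS^{d-i}(\h_-)$. The nonzero component with the least $i$ is
denoted by $F^\bullet$, and the components with $0<i<d$ will be called {\it mixed}. The
Hilbert basis is a {\it good generating system} (\ggs) for $\h_+$ if
$F_1^\bullet,\dots,F_\ell^\bullet$ are algebraically independent.

The main result of Panyushev and Yakimova on these contractions \cite[Theorem 4.6]{PY26} says
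that, for a \ggs, the Poisson centre $\cz\gS(\q)=\gS(\q)^\q$ is freely generated by a basis of
$\te_0$ and those $F_j^\bullet$ that do not lie in $\gS(\te_0)$. They deduce that the
Poisson-commutative subalgebra $\cz_{\langle\h_+,\h_-\rangle}\subset\gS(\g)$ defined in
\cite{PY21} is a polynomial ring if each of $\h_+,\h_-$ admits a \ggs{} Their proof of the
first statement rests on Igusa's lemma. It requires the surjectivity of the prospective
quotient map, an analysis of the components of its generic fibres and of the coadjoint orbits
in them, and the degree criterion for a \ggs\ from \cite{Y14}.

Our argument needs none of these. We regard an invariant of $\q$ as an equivariant map $P$ on
$\h_+^\perp$ whose value at $y$ lies in $\gS(\h_+\cap\g^y)$. If $y$ is regular, then $P(y)$ is
a polynomial in the gradients $\nabla F_j(y)$, by Kostant's regularity criterion. The space
$\h_+^\perp$ contains an affine subspace of regular elements whose translates are dense, and
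on it the coefficients of this polynomial cannot have poles. This gives the following results.

{\bf 1}) A proof of \cite[Theorem 4.6]{PY26} in full generality (Theorem~\ref{thm:main}). It is
contained in Sections~\ref{sect:prelim} and~\ref{sect:horo}, and its only inputs are
classical theorems of Chevalley and Kostant.

{\bf 2}) For {\bf every} horospherical splitting, $\cz_{\langle\h_+,\h_-\rangle}$ is freely
generated by a basis of $\te$ and the mixed components of an arbitrary Hilbert basis
(Theorem~\ref{thm:PC}).

{\bf 3}) The Poisson-commutative subalgebra attached to any $S$-regular involution is a
polynomial ring (Theorem~\ref{thm:inv}). This settles the cases $\mathfrak{sl}_{2n+1}$ and
$E_6$, which were left open in \cite[Section 6]{PY26}.

Several ingredients come from earlier work. For $\h_+=\te\oplus\ut$, Panyushev and Yakimova
constructed the invariants from the gradients $\nabla F_j|_\ut$ in \cite[Section 3]{PY12}, and
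they developed the link between covariants and semi-direct products in \cite{PY17}. In both
papers, generation is proved by Igusa's lemma. The gradients at the regular points of
$\h_+^\perp$ also occur in the proof in \cite{PY26}. Determining invariants by their
restriction to an affine slice is Kostant's method \cite{K63}, applied to non-reductive
algebras in \cite{RT}, for instance. What we add is the expansion of an arbitrary invariant
along a slice in $\h_+^\perp$ (Proposition~\ref{prop:exp}).

\smallskip
{\bf Some notation.}\\
-- \ $(\ ,\,)$ is a non-degenerate invariant symmetric form on $\g$, which identifies
$\gS(\g)$ with $\kk[\g]$; the symbol $\perp$ refers to this form;\\
-- \ $\g^y$ is the centraliser of $y\in\g$, $\h^y=\h\cap\g^y$, and $y$ is {\it regular} if
$\dim\g^y=\ell$;\\
-- \ $\be=\te\oplus\ut$ and $\bb(\g)=\frac12(\dim\g+\ell)$.

\section{Preliminaries on gradients and contractions}\label{sect:prelim}

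\subsection{Gradients}
For $F\in\kk[\g]$, define $\nabla F:\g\to\g$ by $(\nabla F(y),z)=d_yF(z)$. If $F$ is
$G$-invariant, then $\nabla F$ is $G$-equivariant and $\nabla F(y)\in\g^y$. We use the
following classical facts.
\begin{itemize}
\item[\sf (C)] The restrictions $F_j|_\te$ generate the invariants of the Weyl group
(Chevalley). Hence $\kk[\te]$ is a finite module over $\kk[F_1|_\te,\dots,F_\ell|_\te]$.
\item[\sf (K)] If $y$ is regular, then $\nabla F_1(y),\dots,\nabla F_\ell(y)$ is a basis of
$\g^y$ \cite[Theorem 9]{K63}.
\item[\sf (P)] A sum $e\in\ut$ of nonzero root vectors, one for each simple root, is regular.
It belongs to an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with $h\in\te$ and $f\in\ut_-$
\cite{K59}.
\end{itemize}
Let $\g(k)$ be the $2k$-eigenspace of $\operatorname{ad}h$. Then $\te=\g(0)$ and
$\ut=\bigoplus_{k>0}\g(k)$. For $\tau\in\kk^\times$, let $\gamma(\tau)$ be the inner
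automorphism of $\g$ that acts on $\g(k)$ by $\tau^k$.

\subsection{Invariants as covariants}
Let $\h\subset\g$ be any subalgebra and $H\subset G$ the corresponding connected subgroup. Put
$V=\h^\perp$ and $\q=\h\ltimes(\g/\h)^{\sf ab}$. Since $\g/\h=V^*$, we have
\[
   \gS(\q)=\gS(\h)\otimes\kk[V]=\{\text{polynomial maps } V\to\gS(\h)\}.
\]
A complement $\me$ to $\h$ identifies $\gS(\g)$ with $\gS(\q)$. Let $\pr:\g\to\h$ be the
projection along $\me$. For $F\in\gS^d(\g)$, $y\in V$ and $w\in\me^\perp$, the component
$F_{i,d-i}\in\gS^i(\h)\otimes\gS^{d-i}(\me)$ is the part of $F(y+w)$ of degree $i$ in $w$.
Therefore, as maps on $V$,
\begin{equation}\label{eq:taylor}
   F_{0,d}=F|_V,\qquad F_{1,d-1}=\pr\circ\nabla F|_V .
\end{equation}
The next lemma is a standard property of semi-direct products, cf.\ \cite{R} and
\cite[Section 3]{PY17}.

\begin{lm}\label{lm:cov}
A polynomial map $P:V\to\gS(\h)$ lies in $\cz\gS(\q)$ if and only if it is $H$-equivariant and
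$P(y)\in\gS(\h^y)$ for all $y\in V$.
\end{lm}
\begin{proof}
Commuting with $\h$ means being $H$-equivariant. An element $z\in\g/\h$ commutes with $\kk[V]$,
and $\{z,w\}(y)=(z,[w,y])$ for $w\in\h$. So $\{z,P\}(y)$ is obtained from $P(y)$ by the
derivation of $\gS(\h)$ that extends the linear form $w\mapsto(z,[w,y])$. As $z$ varies, these
forms fill the annihilator of $\h^y$ in $\h^*$. The common kernel of the corresponding
derivations is $\gS(\h^y)$.
\end{proof}

In particular, $\kk[V]^H\subset\cz\gS(\q)$.

\subsection{Expansion along a slice}
\begin{df}
An affine subspace $\Sigma\subset V$ is a {\it regular slice} if its points are regular in
$\g$, the set $H{\cdot}\Sigma$ is dense in $V$, and the restriction $\kk[V]^H\to\kk[\Sigma]$ is
onto.
\end{df}
By density, this restriction is then bijective. For $\alpha\in\mathbb Z_{\ge0}^\ell$, let
$\nabla^\alpha:V\to\gS(\g)$ be the $H$-equivariant map
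$y\mapsto\prod_j\nabla F_j(y)^{\alpha_j}$, the product being taken in $\gS(\g)$.

\begin{prop}\label{prop:exp}
If $V$ contains a regular slice, then each $P\in\cz\gS(\q)$, viewed as a map $V\to\gS(\g)$, is
in a unique way a finite sum
\begin{equation}\label{eq:exp}
   P=\sum_\alpha c_\alpha\nabla^\alpha,\qquad c_\alpha\in\kk[V]^H .
\end{equation}
\end{prop}
\begin{proof}
Let $y$ be a point of the slice $\Sigma$. By {\sf (K)}, the elements $\nabla^\alpha(y)$ form a
basis of $\gS(\g^y)$. By Lemma~\ref{lm:cov}, $P(y)=\sum c_\alpha(y)\nabla^\alpha(y)$ for unique
scalars $c_\alpha(y)$, which vanish if $|\alpha|>\deg P$. This is a finite linear system for the
$c_\alpha(y)$. Its entries are polynomial in $y$, and its columns are independent at {\bf every}
point of $\Sigma$. By Cramer's rule, $c_\alpha$ is regular near every point, that is,
$c_\alpha\in\kk[\Sigma]$. Take the unique extension of $c_\alpha$ to an element of $\kk[V]^H$.
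The two sides of \eqref{eq:exp} are now $H$-equivariant and agree on $\Sigma$, hence on $V$.
\end{proof}

\section{Horospherical contractions}\label{sect:horo}

\noindent
Now let $\h=\h_+$ and $\me=\h_-$. Then $V=\ah\oplus\ut$, where $\ah=\te\cap\te_1^\perp$. The
projection $V\to\ah$ is $H$-invariant and yields an inclusion $\kk[\ah]\subset\kk[V]^H$. Since
$\te_0\simeq\te/\te_1=\ah^*$, the subalgebra $\kk[\ah]$ of $\gS(\q)$ is $\gS(\te_0)$.

Put $\bar F_j=F_j|_\ah$. If $x\in\ah$ and $n\in\ut$, then $\gamma(\tau)(x+n)$ tends to $x$ as
$\tau\to0$. Hence $F_j(x+n)=\bar F_j(x)$, that is, $F_j|_V=\bar F_j\in\kk[\ah]$. Since
$\h=V^\perp$, it follows that for $\lambda_j\in\kk$
\begin{equation}\label{eq:crit}
   \sum_j\lambda_j\nabla F_j(x+n)\in\h\iff\sum_j\lambda_j\,d_x\bar F_j=0 .
\end{equation}

\begin{lm}\label{lm:slice}
The affine space $\Sigma=\ah+e$ is a regular slice, $\kk[V]^H=\kk[\ah]$, and $[\h,y]=\ut$ for
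generic $y\in\Sigma$.
\end{lm}
\begin{proof}
The map $\tau\gamma(\tau)^{-1}$ preserves regularity and sends $x+e$ to $\tau x+e$. As $e$ is
regular and regularity is an open condition, $x+e$ is regular for all $x\in\ah$.

By {\sf (C)}, $\kk[\ah]$ is finite over $\kk[\bar F_1,\dots,\bar F_\ell]$. So the differentials
$d_x\bar F_j$ span $\ah^*$ for generic $x\in\ah$. For such $x$ and $y=x+e$, {\sf (K)} and
\eqref{eq:crit} give $\dim\h^y=\ell-\dim\ah=\dim\te_1$. Thus $[\h,y]\subset\ut$ has dimension
$\dim\ut$ and equals $\ut$. The differential of $H\times\Sigma\to V$ at $(1,y)$ has image
$[\h,y]+\ah=V$, so $H{\cdot}\Sigma$ is dense. Finally, $\kk[V]^H$ embeds in $\kk[\Sigma]$, and
its subalgebra $\kk[\ah]$ already maps onto $\kk[\Sigma]$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{PY26}}]\label{thm:main}
Let $F_1,\dots,F_\ell$ be a \ggs\ for $\h_+$. Then a basis of\/ $\te_0$, together with those
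$F_j^\bullet$ that do not lie in $\gS(\te_0)$, freely generates $\cz\gS(\q)$.
\end{thm}
\begin{proof}
Number the $F_j$ so that $\bar F_j\ne0$ exactly for $j\le p$. If $j\le p$, then
$F_j^\bullet=\bar F_j\in\gS(\te_0)$ by \eqref{eq:taylor}. If $j>p$, then $\nabla F_j$ maps $V$
into $\h$ by \eqref{eq:crit}, and $\nabla F_j(e)\ne0$ by {\sf (K)}. So \eqref{eq:taylor} gives
$F_j^\bullet=\nabla F_j|_V\notin\gS(\te_0)$, and $F_j^\bullet\in\cz\gS(\q)$ by
Lemma~\ref{lm:cov}.

By hypothesis, $\bar F_1,\dots,\bar F_p$ are algebraically independent, so their differentials
are linearly independent at a generic $x\in\ah$. By {\sf (K)} and \eqref{eq:crit}, $\h^{x+e}$ is
then spanned by the $\nabla F_j(x+e)$ with $j>p$. Write $P\in\cz\gS(\q)$ in the form
\eqref{eq:exp}, with $c_\alpha\in\kk[\ah]$. Since $P(x+e)\in\gS(\h^{x+e})$ for generic $x$, we
have $c_\alpha=0$ unless $\alpha_1=\dots=\alpha_p=0$. Thus $P$ is a polynomial in
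$F_{p+1}^\bullet,\dots,F_\ell^\bullet$ with coefficients in $\kk[\ah]=\gS(\te_0)$. This
polynomial is unique by Proposition~\ref{prop:exp}.
\end{proof}

\begin{rmk}
The first paragraph of the proof holds for any Hilbert basis, and
$F_{p+1}^\bullet,\dots,F_\ell^\bullet$ are always algebraically independent over $\kk[\ah]$.
Since $\kk[\ah]$ is finite over $\kk[\bar F_1,\dots,\bar F_p]$, we have $p\ge\dim\te_0$, with
equality exactly for a \ggs{} This recovers the criterion of \cite[Theorem 4.1]{PY26}.
\end{rmk}

\section{Poisson-commutative subalgebras related to splittings}\label{sect:PC}

\subsection{Generators}
We recall the construction of \cite[Section 3]{PY21}. Let $\g=\h\oplus\rr$ be a sum of two
subalgebras, with connected subgroups $H$ and $R$. Let $\{\ ,\,\}_0$ and $\{\ ,\,\}_\infty$ be
the Lie--Poisson brackets of $\h\ltimes\rr^{\sf ab}$ and $\rr\ltimes\h^{\sf ab}$, and put
$\{\ ,\,\}_t=\{\ ,\,\}_0+t\{\ ,\,\}_\infty$. Write $\cz_t$ for the centre of $\{\ ,\,\}_t$, and
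$\cz_{\langle\h,\rr\rangle}$ for the algebra generated by all $\cz_t$ with
$t\in\kk\cup\{\infty\}$. The splitting is {\it non-degenerate} if both contractions have index
$\ell$. In that case $\cz_{\langle\h,\rr\rangle}$ is the Poisson-commutative subalgebra of
$\gS(\g)$ given by the Lenard--Magri scheme.

A contraction of $\g$ has index at least $\ell$. For $y\in\h^\perp$, the skew form
$(y,[\ ,\,])$ on $\h\ltimes\rr^{\sf ab}$ vanishes on $\h\times\h$ and on $\rr\times\rr$, so its
rank is $2\dim[\h,y]$. Therefore
\begin{equation}\label{eq:ind}
  \ind(\h\ltimes\rr^{\sf ab})=\ell\quad\text{if }\dim[\h,y]=\dim\ut\text{ for some }y\in\h^\perp.
\end{equation}
By Lemma~\ref{lm:slice}, horospherical splittings are non-degenerate.

For $t\ne0,\infty$, multiplying $\rr$ by $t$ turns $\{\ ,\,\}_t$ into the bracket of $\g$. So
$\cz_t$ is generated by the $\ell$ sums $\sum_it^i(F_j)_{i,d_j-i}$. Letting $t$ vary, we see, as
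in \cite{PY21}, that $\cz_{\langle\h,\rr\rangle}$ is generated by $\cz_0$, $\cz_\infty$ and all
components $(F_j)_{i,d_j-i}$. The next statement makes it unnecessary to know $\cz_0$ and
$\cz_\infty$.

\begin{prop}\label{prop:gen}
If both $\h^\perp$ and $\rr^\perp$ contain regular slices, then $\cz_{\langle\h,\rr\rangle}$ is
generated by $\kk[\h^\perp]^H\subset\gS(\rr)$, $\kk[\rr^\perp]^R\subset\gS(\h)$, and the mixed
components of $F_1,\dots,F_\ell$.
\end{prop}
\begin{proof}
These elements generate a subalgebra $A\subset\cz_{\langle\h,\rr\rangle}$. It contains all
components of the $F_j$, since the two that are not mixed are $F_j|_{\h^\perp}$ and
$F_j|_{\rr^\perp}$. Given $P\in\cz_0$, apply to the values of \eqref{eq:exp} the homomorphism
$\gS(\g)\to\gS(\h)$ induced by the projection along $\rr$. It fixes $P$, so \eqref{eq:taylor}
gives
\[
   P=\sum_\alpha c_\alpha\prod_j\bigl((F_j)_{1,d_j-1}\bigr)^{\alpha_j}\in A .
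\]
By symmetry, $\cz_\infty\subset A$.
\end{proof}

\subsection{The horospherical case}
We prove algebraic independence by computing gradients at the point $e+f$. Put $m_j=d_j-1$ and
write
\[
   \nabla F_j(e+sf)=\sum_{i=0}^{m_j}s^iv_{j,i}.
\]
The independence of these coefficients is known from the argument shift method, cf.\
\cite{PY08}. We include a proof.

\begin{lm}\label{lm:v}
The vectors $v_{j,i}$ are linearly independent, $v_{j,i}\in\g(m_j-2i)$, and
$\sum_jd_j=\bb(\g)$.
\end{lm}
\begin{proof}
The map $\nabla F_j$ is equivariant and homogeneous of degree $m_j$, and
$\gamma(\tau)(e+sf)=\tau(e+\tau^{-2}sf)$. Hence $v_{j,i}\in\g(m_j-2i)$. By {\sf (K)}, the
$v_{j,0}$ form a basis of $\g^e$. So $\g=\bigoplus_jM_j$, where $M_j$ is the simple
$\mathfrak{sl}_2$-module of dimension $2m_j+1$ with highest vector $v_{j,0}$. Counting
dimensions gives $\sum_jd_j=\bb(\g)$.

Assume that $m_1\le\dots\le m_\ell$. Fix $j\le k$, and let $w_i$ be the $M_k$-component of
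$v_{j,i}$. From $[e+sf,\nabla F_j(e+sf)]=0$ we get $[e,w_i]=-[f,w_{i-1}]$ for $1\le i\le m_j$.
If $k>j$, then $w_0=0$. Since $\operatorname{ad}e$ is injective on $M_k$ in degrees less than
$m_k$, all $w_i$ vanish. If $k=j$, then $w_0\ne0$. Since $\operatorname{ad}f$ is injective on
$M_j$ in degrees greater than $-m_j$, all $w_i$ are nonzero. They have distinct degrees, so they
are independent. Given a nontrivial linear relation among the $v_{j,i}$, take the largest $j$
that occurs in it. Projection to $M_j$ yields a contradiction.
\end{proof}

\begin{thm}\label{thm:PC}
For any horospherical splitting and any Hilbert basis, $\cz_{\langle\h_+,\h_-\rangle}$ is freely
generated by a basis of\/ $\te$ and the components $(F_j)_{i,d_j-i}$ with $0<i<d_j$. It is a
polynomial ring in $\bb(\g)$ variables.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lm:slice} to $\h_+$ and, with $\ut$ and $\ut_-$ interchanged, to $\h_-$. By
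Proposition~\ref{prop:gen}, the algebra is generated by $\te_0$, $\te_1$ and the mixed
components. This gives $\ell+\sum_j(d_j-1)=\bb(\g)$ generators. It remains to show that the
gradients of the mixed components at $e+f$ are linearly independent modulo $\te$.

Let $\pr_\pm$ be the projections of $\g$ to $\h_\pm$. For $y\in\h_+^\perp$ and
$w\in\h_-^\perp$ we have
\[
   F_j(y+sw)=\sum_is^i(F_j)_{i,d_j-i}(y+w).
\]
The gradient of the left side, as a function of $y+w$, is $(\pr_-+s\,\pr_+)\nabla F_j(y+sw)$.
Take $y=e$, $w=f$ and compare the coefficients of $s^i$ for $1\le i\le m_j$. Modulo $\te$, we
obtain
\[
  \nabla(F_j)_{i,d_j-i}(e+f)=\pr_+v_{j,i-1}+\pr_-v_{j,i}\equiv
  \begin{cases}
    v_{j,i-1} & \text{if } m_j-2i\ge0,\\
    v_{j,i-1}+v_{j,i} & \text{if } m_j-2i=-1,\\
    v_{j,i} & \text{if } m_j-2i\le-2.
  \end{cases}
\]
The vectors in the three rows have degrees $\ge2$, $\pm1$ and $\le-2$, respectively, and none of
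them occurs for two different pairs $(j,i)$. As $\te=\g(0)$, Lemma~\ref{lm:v} completes the
proof.
\end{proof}

For $\te_1=\te$, this theorem is proved in \cite{PY21}. For the direct sum of $\g$ and a second
copy of $\te$, with $\te_1=\{(x,-x)\}$ and $\te_0=\{(x,x)\}$, it is \cite[Theorem 5.4]{PY26}.

\section{An application to involutions}

\noindent
Let $\g$ be semisimple and $(\ ,\,)$ the Killing form. Let $\sigma$ be an involution with
eigenspace decomposition $\g=\g_0\oplus\g_1$, and let $G_0$ be the connected subgroup with Lie
algebra $\g_0$. Assume that $\sigma$ is {\it $S$-regular}, that is, $\g_1$ contains a regular
semisimple element of $\g$. The centraliser of a Cartan subspace $\ce\subset\g_1$ is then a
Cartan subalgebra $\te=\ce\oplus\te_0$, where $\te_0=\te\cap\g_0$. Choose the positive roots by
means of a generic rational element of $\ce$. Then $\sigma(\ut)=\ut_-$, and we obtain the
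Iwasawa splitting $\g=\h\oplus\g_0$ with $\h=\ce\oplus\ut$, which is studied in
\cite[Section 6]{PY26}.

In this section we quote two further results.
\begin{itemize}
\item[\sf (KR)] For $y\in\g_1$ one has $\dim[\g,y]=2\dim[\g_0,y]$, and the maximal value of
$\dim[\g_0,y]$ is $\dim\g_1-\dim\ce$. There is an affine subspace $\Sigma'\subset\g_1$ of
dimension $\dim\ce$ such that the maximum is attained at all its points and the restriction
$\kk[\g_1]^{G_0}\to\kk[\Sigma']$ is an isomorphism \cite{KR}.
\item[\sf (T)] For a non-degenerate splitting of a semisimple $\g$, the transcendence degree of
$\cz_{\langle\h,\rr\rangle}$ equals $\bb(\g)$ \cite[Theorem 3.2]{PY21}.
\end{itemize}

\begin{thm}\label{thm:inv}
For every $S$-regular involution, $\cz_{\langle\h,\g_0\rangle}$ is a polynomial ring in
$\bb(\g)$ variables. It is freely generated by a basis of\/ $\te_0$, a system of free generators
of\/ $\kk[\g_1]^{G_0}\subset\gS(\h)$, and the mixed components of $F_1,\dots,F_\ell$.
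\end{thm}
\begin{proof}
Here $\g_0^\perp=\g_1$. Since $\g_1$ contains regular elements, {\sf (KR)} shows that each
$y\in\Sigma'$ is regular and satisfies $\dim[\g_0,y]=\dim\ut$. The differentials at $y$ of the
$G_0$-invariants vanish on $[\g_0,y]$ and have no common kernel on $T_y\Sigma'$. These two
subspaces therefore meet trivially, and by dimension they span $\g_1$. Thus $G_0{\cdot}\Sigma'$
is dense in $\g_1$, and $\Sigma'$ is a regular slice.

By Lemma~\ref{lm:slice}, $\h^\perp$ also contains a regular slice, and
$\kk[\h^\perp]^H=\gS(\te_0)$. By Proposition~\ref{prop:gen}, the listed elements generate
$\cz_{\langle\h,\g_0\rangle}$. Their number is $\dim\te_0+\dim\ce+\sum_j(d_j-1)=\bb(\g)$. The
splitting is non-degenerate by \eqref{eq:ind}, so they are algebraically independent by
{\sf (T)}.
\end{proof}

\begin{rmk}
For the inner $S$-regular involutions of $\mathfrak{sl}_{2n+1}$ and $E_6$, it is shown in
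\cite{PY26} that $\h$ has no \ggs{} Theorem~\ref{thm:inv} covers these cases because
Proposition~\ref{prop:gen} does not require a description of $\cz_0$. We make no claim about
the polynomiality of $\cz_0$ itself in the absence of a \ggs
\end{rmk}

\end{document}
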